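\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\JJ{{\mathcal J}}
\def\GG{{\mathcal G}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\spec{\mathop{\rm Spec}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\pf{\medskip\noindent{\bf Proof}\ \ }
\def\epf{\hfill$\Box$\medskip}
\def\head#1{\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}

\begin{document}

\baselineskip=16pt

\centerline{\Large\bf Schematic Equisingular Stratification}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A family of isolated complex hypersurface singularities is Whitney
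equisingular when Teissier's sequence $\mu^*$ of sectional Milnor numbers is
constant. This condition sees only the points of the parameter scheme. For
plane curves, Wahl defined equisingularity over Artin rings.

We extend Wahl's notion to hypersurfaces of every dimension, by a flatness
condition on the $V$-filtrations of ramified covers of the family. We prove
that it is represented by a locally closed subscheme of the parameter scheme,
supported on the $\mu^*$-constant stratum, and we compute its tangent space.
For plane curves the new notion coincides with Wahl's over every Artin ring.
This gives a formula for the equisingularity ideal in terms of the
$V$-filtration. An example shows that the covers cannot be omitted.
\end{abstract}

\centerline{2020 Math. Subj. Class. : 14B07, 32S15, 32S35, 14H20.}

\head{1. Introduction}

Let $f\in\C[[x_1,\ldots,x_n]]$ define an isolated hypersurface singularity.
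Let $\mu^{(i)}(f)$ be the Milnor number of its restriction to a general linear
subspace of dimension $i$, and put $\mu^*=(\mu^{(1)},\ldots,\mu^{(n)})$. In a
family of pointed hypersurfaces over a scheme $S$ these numbers are upper
semicontinuous, so each level set $|S|^{\tau}=\{\mu^*=\tau\}$ is locally
closed. Over a smooth base, $\mu^*$ is constant exactly when Whitney's
conditions hold along the section ([Te], [B-S]).

Over an Artin ring, constancy of $\mu^*$ is an empty condition. For $n=2$, Wahl
[Wa 1] defined equisingular deformations over Artin rings, by asking for
equimultiplicity along sections through the infinitely near points (see also
[G-L-S] and [C-G-L]). The problem addressed here is to find such an
infinitesimal form of Whitney equisingularity for all $n$. One could declare
$|S|^\tau$ to be reduced in a versal family. But that gives no test for the
equisingularity of a given infinitesimal deformation, and no description of
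the tangent space.

We call a family equisingular if, for every equation $F$ written in general
coordinates, the Brieskorn lattices of the functions
$F(x_1^{k_1},\ldots,x_n^{k_n})$ meet their $V$-filtrations in a flat way. We
prove that $|S|^\tau$ has a structure $S^\tau$ of locally closed subscheme,
through which a morphism $T\to S$ factors exactly when the family over $T$ is
equisingular of type $\tau$. Equisingular families are equimultiple, and the
first order ones are described by explicit linear conditions. For $n=2$ we
recover Wahl's notion.

The closest earlier work concerns the $\mu$-constant stratum. Varchenko and
Chmutov [V-C] showed that its tangent cone lies in the space of functions
which raise the $V$-filtration of the Jacobian algebra by $1$. Hertling ([He],
Chapter 12) used Frobenius manifolds to give that stratum a canonical, possibly
non-reduced, complex structure. The flatness condition of Section 2 is in the
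same spirit, and its tangent space is the space of Varchenko and Chmutov. By
itself it does not give Wahl's notion (Remark \ref{example}). Other
infinitesimal notions, based on simultaneous resolution instead of Whitney's
conditions, are studied in [Wa 2] for normal surfaces and in [No] for a chosen
resolution algorithm. See [Li] for a survey of the classical notions.

Section 2 recalls what we need about Brieskorn lattices, and constructs the
$V$-filtration in families. Section 3 contains the main result
(Theorem \ref{main}). Section 4 compares it with Wahl's theory
(Theorem \ref{wahl}). For $n\ge3$ we do not determine when the strata of a
versal family are reduced, and we give no bound on the exponents $k_i$ that
are needed.

\head{2. The $V$-filtration in families}

Unless stated otherwise, base rings are finitely generated $\C$-algebras and
base schemes are of finite type over $\C$. For $F\in R[[x]]$, where
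$x=(x_1,\ldots,x_n)$, let $J_F$ be the ideal generated by the partial
derivatives. Let $\Omega^p$ be the module of $p$-forms in $dx_1,\ldots,dx_n$
with coefficients in $R[[x]]$. Put
$$\Omega_F=\Omega^n/dF\wedge\Omega^{n-1},\qquad
H_F=\Omega^n[[z]]\,/\,(zd-dF\wedge)\,\Omega^{n-1}[[z]],\qquad
G_F=H_F[z^{-1}].$$
We identify $\Omega_F$ with $R[[x]]/J_F$. The $R$-linear operator
$\theta=z\partial_z+F/z$ acts on $G_F$, and $\theta z=z(\theta+1)$. The operator
$z\theta$ preserves $H_F$, and induces multiplication by $F$ on
$H_F/zH_F=\Omega_F$. All this is independent of the coordinates.

Let first $R=\C$ and $\mm=(x)$, and let $f\in\mm^2$ have finite Milnor number
$\mu$. By finite determinacy, $f$ is a polynomial in suitable coordinates. Then
$H_f$ is the completion of its {\bf Brieskorn lattice}, with
$z=\partial_t^{-1}$. We will use the following known facts. An exposition of
the first three is in [AGV], vol.~II, and in [He].

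\medskip

\noindent{\bf (A)} ([Br], [Va 1], [Sa].) The connection $\theta$ on $G_f$ is
regular singular with rational exponents. So each element of $G_f$ is a
$z$-adically convergent sum of generalized eigenvectors of $\theta$. Let
$V^\alpha$ consist of the sums in which all eigenvalues are $\ge\alpha$. There
is a $\C[[z]]$-basis $e_1,\ldots,e_\mu$ of $H_f$, and there are rational
numbers $0<\alpha_i<n$, such that $V^\alpha$ is the closed span of the $z^je_i$
with $\alpha_i+j\ge\alpha$. The $\alpha_i$ form the {\bf spectrum} of $f$. In
particular $V^n\subset H_f\subset V^0$. We write $V^\alpha\Omega_f$ for the
image of $H_f\cap V^\alpha$ in $\Omega_f$.

\smallskip

\noindent{\bf (B)} ([Va 2].) The spectrum is locally constant in a holomorphic
family with constant Milnor number.

\smallskip

\noindent{\bf (C)} ([Sa], [He].) The Grothendieck residue pairing
$(a,b)\mapsto{\rm Res}(ab)$ on $\Omega_f$ is perfect, and the orthogonal of
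$V^\alpha\Omega_f$ is $V^{>n-\alpha}\Omega_f$.

\smallskip

\noindent{\bf (D)} ([Va 1], [Bu].) For $0<\alpha<1$, the subspace
$V^{>\alpha}\Omega_f$ is the image of the multiplier ideal $\JJ(f^\alpha)$.
This ideal consists of all $a$ with $v(a)+A(v)>\alpha\,v(f)$ for every
divisor $v$ on a log resolution of $f$, where $A(v)$ is the log discrepancy.

\smallskip

\noindent{\bf (E)} ([Ga], [La], [L\^e].) If all the critical points of a small
perturbation of $f$ have the same critical value, then there is only one
critical point.

\medskip

We say that $F\in R[[x]]$ is {\bf $\mu$-constant} if its fibers $F_s$ at the
closed points $s\in\spec R$ lie in $\mm^2$ and have the same finite Milnor
number $\mu$. The ring $R$ need not be reduced.

\begin{lemma}\label{V}
Let $F\in R[[x]]$ be $\mu$-constant, and write $H=H_F$, $G=G_F$.

\noindent(1) The ideal $J_F$ contains a power of $(x)$. The $R[[z]]$-module $H$
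is projective of rank $\mu$, and $H/z^jH$ commutes with base change.

\noindent(2) Each element of $G$ is uniquely a $z$-adically convergent sum of
generalized eigenvectors of $\theta$, with distinct rational eigenvalues. The
submodule $V^\alpha$ of sums with eigenvalues $\ge\alpha$ is a direct summand
of $G$ over $R$, and $z^jH\subset V^\alpha\subset z^{-j}H$ for large $j$.

\noindent(3) The $R$-module $N^\alpha=G/(H+V^\alpha)$ commutes with base change.
\end{lemma}

\pf (1) Suppose that $R$ is reduced. The quotients of $R[[x]]$ by
$J_F+(x)^{\mu+1}$ and by $J_F+(x)^\mu$ have fibers of dimension $\mu$, so both
are projective of rank $\mu$. Hence the two ideals are equal, and
$(x)^\mu\subset J_F$ by Nakayama's lemma. For general $R$ it follows that $J_F$
contains a power of $(x)$, as the nilradical $\nn$ of $R$ is nilpotent. The
partial derivatives form a regular sequence on each closed fiber. So they form
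a regular sequence in $R[[x]]$, and $\Omega_F$ is flat over $R$. It is thus
projective of rank $\mu$, and it commutes with base change. Modulo $z$, the
complex $(\Omega^\bullet[[z]],zd-dF\wedge)$ is a Koszul resolution of
$\Omega_F$. Hence $H$ is $z$-adically complete and has no $z$-torsion, which
gives (1).

(2) It is enough to find a finitely generated $\theta$-stable
$R[[z]]$-submodule $L\supset H$ of $G$, such that $L/zL$ is killed by a
polynomial in $\theta$ with rational roots. Indeed, each $z^{-j}L/z^jL$ is
then the direct sum of its generalized eigenspaces. The summand for a given
eigenvalue is independent of $j$ for large $j$, and we pass to the limit.

If $R$ is reduced, let $L$ consist of all $h\in G$ such that
$h_s\in V^0G_{F_s}$ for every closed point $s$. It is $\theta$-stable, and
$H\subset L\subset z^{-n}H$ by (A). By (B), only finitely many eigenvalues
$\alpha\in[0,1)$ occur in the fibers. The product $b(\theta)$ of the
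corresponding $(\theta-\alpha)^\mu$ maps $L$ into $zL$.

In general, choose a finitely generated $L_0\supset H$ which maps onto the
lattice just constructed over $R/\nn$. For large $c$ we have
$$\theta L_0\subset L_0+\nn z^{-c}L_0,\qquad
b(\theta)L_0\subset zL_0+\nn z^{-c}L_0 .$$
So the modules $L^{(i)}=\sum_{j\ge i}\nn^jz^{-jc}L_0$ are $\theta$-stable, and
$b(\theta+ic)$ maps $L^{(i)}$ into $zL^{(i)}+L^{(i+1)}$. As $L^{(i)}=0$ for
large $i$, we can take $L=L^{(0)}$.

(3) Let primes denote the objects over an $R$-algebra $R'$. The map
$G\otimes_RR'\to G'$ respects the decompositions in (2). By (1), it induces an
isomorphism $(G/z^jH)\otimes_RR'\to G'/z^jH'$ for every $j$. Take $j\ge0$ with
$z^jH'\subset V'^{\,\alpha}$. Then $V'^{\,\alpha}$ is the sum of $z^jH'$ and
the image of $V^\alpha\otimes_RR'$, and (3) follows. \epf

We call a $\mu$-constant $F$ {\bf equispectral} if $N^\alpha$ is flat over $R$
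for every $\alpha\in\Q$. Consider the exact sequence
\begin{equation}\label{four}
0\to H\cap V^\alpha\to H\oplus V^\alpha\to G\to N^\alpha\to0 ,
\end{equation}
whose two middle terms are flat. The cokernel of
$H\cap V^\alpha\to H_{F_s}\cap V^\alpha$ is
${\rm Tor}_1^R(N^\alpha,\C(s))$. So if $F$ is equispectral, this map is
surjective for all $s$ and $\alpha$. The converse holds over an Artin ring.

\begin{proposition}\label{flat}
Let $F\in R[[x]]$ be $\mu$-constant.

\noindent(1) There is a nilpotent ideal $I(F)\subset R$ such that the base
change of $F$ to an $R$-algebra $R'$ is equispectral if and only if
$I(F)R'=0$.

\noindent(2) If $F$ is equispectral, then $F^{n+1}\in J_F$.

\noindent(3) Over $R=\C[\epsilon]/(\epsilon^2)$, the series $f+\epsilon g$ is
equispectral if and only if
$$g\cdot V^\alpha\Omega_f\subset V^{\alpha+1}\Omega_f\quad\mbox{for all }\alpha.$$
\end{proposition}

\pf (1) We can assume that $\spec R$ is connected. By (B), applied to a high
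truncation of $F$, all closed fibers have the same spectrum. Choose $j\ge0$
with $V^\alpha\subset z^{-j}H$. Then $N^\alpha$ is the direct sum of the
projective module $G/z^{-j}H$ and the finite module
$M^\alpha=z^{-j}H/(H+V^\alpha)$. By (A), the dimension $r_\alpha$ of a closed
fiber of $M^\alpha$ depends only on the spectrum and on $j$, so it is constant.
Hence the Fitting ideal ${\rm Fitt}_{r_\alpha-1}(M^\alpha)$ is nilpotent, and
it vanishes in $R'$ exactly when $M^\alpha\otimes_RR'$ is flat. By Lemma
\ref{V}(3), the sum $I(F)$ of these ideals has the required property.

(2) On each closed fiber we have $V^n\subset H\subset V^0$. By the
surjectivity deduced from (\ref{four}), the finite $R$-modules $H/(H\cap V^0)$
and $V^n/(H\cap V^n)$ have zero fibers, so they vanish. Therefore
$(z\theta)^{n+1}H\subset V^{n+1}=zV^n\subset zH$.

(3) We use the exponential trivialization familiar from the perturbative
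theory of primitive forms [L-L-S]. Multiplication of forms by
$e^{-\epsilon g/z}=1-\epsilon g/z$ carries $zd-dF\wedge$ to $zd-df\wedge$, and
carries the operator $\theta$ of $F$ to that of $f$. So it identifies $G_F$
with $G_f\oplus\epsilon G_f$, compatibly with $V$. The lifts to $H_F$ of a class
$[\omega]\in H_f$ become the elements of
$[\omega]-\epsilon z^{-1}[g\omega]+\epsilon H_f$. If $[\omega]\in V^\alpha$,
one of these lifts lies in $V^\alpha$ if and only if
$[g\omega]\in V^{\alpha+1}+zH_f$. This is the stated condition. \epf

\begin{lemma}\label{nonsplit}
Let $F\in\C[[s,x]]$, where $f=F|_{s=0}\in\mm^2$ has Milnor number
$\mu<\infty$. Suppose that $J_F\subset(x)$, and that a power of $F$ lies in
$J_F$. Then $F\in K[[x]]$ has Milnor number $\mu$ over $K=\C((s))$.
\end{lemma}

\pf After a change of coordinates over $\C[[s]]$, the series $F$ is induced
from the semiuniversal unfolding of $f$ by a formal arc. Multiplication by $F$
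on the Jacobian algebra is nilpotent, so the arc lies in the reduced analytic
germ on which all critical values are zero. By (E), on this germ each
coordinate $x_i$ satisfies $(x_i-{\rm tr}(x_i)/\mu)^\mu=0$ in the Jacobian
algebra. These identities pull back along the arc. Hence the $\mu$-dimensional
$K$-algebra $(\C[[s,x]]/J_F)\otimes K$ is local. As $J_F\subset(x)$, it is
supported at the origin of the original coordinates. \epf

\rem\label{tougeron} (Tougeron [To].) Let $F\in R[[x]]$ be $\mu$-constant, and
let $F'-F\in(x)J_F^2$. Then $F'=F\circ\phi$ for a change of coordinates
$\phi$ which preserves $(x)$. To see this, write
$F'-F=\sum c_{ij}\,\partial_iF\,\partial_jF$ with $c_{ij}\in(x)$, and try
$\phi_i=x_i+\sum_j\eta_{ij}\partial_jF$. By Taylor's formula it suffices to
solve a system $\eta_{ij}+O(\eta^2)=c_{ij}$, which is done by iteration. So,
by Lemma \ref{V}(1), terms of sufficiently high order do not affect
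equispectrality.

\head{3. Scheme structures on $\mu^*$-constant strata}

A {\bf family of pointed hypersurfaces} over $S$ consists of a smooth morphism
$X\to S$ of relative dimension $n$, a section, and a relative Cartier divisor
which contains the section. Only the completion along the section matters, and
we allow families which are given only formally. Over a small affine open
$\spec R\subset S$, a choice of coordinates and of an equation gives a series
$F\in(x)R[[x]]$, which we call a {\bf presentation}. The other presentations
are the $u\cdot F\circ\phi$, with $u$ a unit and $\phi$ a change of coordinates
which preserves $(x)$.

For $f\in\mm\subset\C[[x]]$ and $I\subset\{1,\ldots,n\}$, let $f_I$ be obtained
by putting $x_i=0$ for $i\notin I$. The sequence $\mu^*(f)$ does not depend on
the presentation [Te], and $\mu(f_I)\ge\mu^{(|I|)}(f)$. We say that $f$ is
{\bf in general position} if equality holds for all non-empty $I$. This holds
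after a general linear change of coordinates.

Let $k=(k_1,\ldots,k_n)$, where $k_i\in\{1,2,\ldots,\infty\}$ and the set
$I_k=\{i:k_i<\infty\}$ is non-empty. With the convention $x_i^\infty=0$, we put
$$F^{[k]}=F(x_1^{k_1},\ldots,x_n^{k_n}),$$
regarded as a series in the variables $x_i$ with $i\in I_k$. Its partial
derivatives are $k_ix_i^{k_i-1}(\partial_iF)^{[k]}$. Additivity of
intersection multiplicities gives
\begin{equation}\label{mu}
\mu(f^{[k]})=\sum_{I\subset I_k}\ \mu(f_I)\prod_{i\in I}k_i
\prod_{i\in I_k\setminus I}(k_i-1),\qquad\mbox{where }\mu(f_\emptyset)=1 .
\end{equation}

Fix a sequence $\tau=(\tau_1,\ldots,\tau_n)$ of positive integers. A family
over $S$ is {\bf equisingular of type $\tau$} if it satisfies the following
two conditions.

\smallskip

\noindent(a) All its closed fibers have $\mu^*=\tau$.

\noindent(b) Let $\spec R\to S$ be any morphism, and let $F\in R[[x]]$ be a
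presentation of the pullback whose closed fibers are in general position. Then
$F^{[k]}$ is equispectral for every $k$.

\smallskip

\noindent By (\ref{mu}), the series $F^{[k]}$ in (b) is $\mu$-constant, so the
condition makes sense. The notion involves no choices, and is preserved by base
change.

\begin{theorem}\label{main}{\bf (Main Theorem)}
Consider a family of pointed hypersurfaces over a scheme $S$ of finite type
over $\C$, and a type $\tau$.

\noindent(1) The set $|S|^\tau$ has a unique structure $S^\tau$ of locally
closed subscheme of $S$ such that a morphism $T\to S$ factors through $S^\tau$
if and only if the family over $T$ is equisingular of type $\tau$. In
particular, the formation of $S^\tau$ commutes with base change.

\noindent(2) Let $\mu^*(f)=\tau$ and $g\in\mm$. The first order deformation
$f+\epsilon g$ is equisingular if and only if
$$(u\cdot g\circ\phi)^{[k]}\cdot V^\alpha\Omega_{(u\cdot f\circ\phi)^{[k]}}
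\ \subset\ V^{\alpha+1}\Omega_{(u\cdot f\circ\phi)^{[k]}}$$
for all $\alpha$, all $k$, and all $u,\phi$ defined over $\C$ for which
$u\cdot f\circ\phi$ is in general position.

\noindent(3) An equisingular family is equimultiple: each presentation lies in
$(x)^m$, where $m=\tau_1+1$.
\end{theorem}

\pf The uniqueness in (1) is clear, so we can work locally. Let $S=\spec R$,
with a presentation $F$.

We first suppose that $|S|^\tau=|S|$. For $d\ge1$, let $\GG_d$ be the variety
of pairs $(u,\phi)$ which are given by polynomials of degree $\le d$. It is
smooth, irreducible and affine. Over $S\times\GG_d$ we have the tautological
presentation $u\cdot F\circ\phi$. It is in general position on an open
subscheme $U_d$, which meets every fiber over $S$. For each $k$, Proposition
\ref{flat}(1) gives a nilpotent ideal sheaf $I_{d,k}$ on $U_d$.

The family over $T\to S$ is equisingular if and only if every $I_{d,k}$
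pulls back to zero on $U_d\times_ST$. The necessity is clear. For the
sufficiency, fix $k$ and a presentation $u\cdot F\circ\phi$ as in (b). For
large $d$, the truncation of $(u,\phi)$ in degree $d$ defines a morphism to
$U_d\times_ST$. By Remark \ref{tougeron}, this truncation does not affect the
equispectrality of $(u\cdot F\circ\phi)^{[k]}$.

We claim that the vanishing of $I_{d,k}$ on $U_d\times_ST$ is represented by a
closed subscheme of $S$. After shrinking $S$, choose
$q\in R\otimes\OO(\GG_d)$ which is non-zero on each fiber over $S$, and whose
non-vanishing locus $D(q)$ lies in $U_d$. For every $R$-algebra $R'$, the
element $q$ is a non-zero-divisor in $R'\otimes\OO(\GG_d)$, because this ring
is flat over $R'$ with integral fibers. So the vanishing can be tested on
$D(q)$. There $I_{d,k}$ is generated by finitely many elements
$a_j\in R\otimes\OO(\GG_d)$. They vanish on $D(q)\times_ST$ if and only if
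they vanish on $T\times\GG_d$. This means that their coefficients in a
$\C$-basis of $\OO(\GG_d)$ vanish on $T$, which proves the claim.

Let $S^\tau$ be the intersection of these closed subschemes over all $d$ and
$k$. It has the universal property. It contains $S_{\rm red}$, as the
$I_{d,k}$ are nilpotent and $U_d\times_SS_{\rm red}$ is reduced.

We now treat the general case. After shrinking $S$, we can assume that
$|S|^\tau$ is closed, with radical ideal $\fa\subset R$. The preceding
construction gives a closed subscheme $Z_j$ of each $S_j=\spec R/\fa^j$, and
$Z_j=Z_{j+1}\cap S_j$. So there is an ideal $\fb$ in the $\fa$-adic completion
$\widehat R$ such that $Z_j=\spec\widehat R/(\fb+\fa^j\widehat R)$. Every
$T\to S$ with image in $|S|^\tau$ factors through some $S_j$. It therefore
suffices to show that the $Z_j$ stabilize, that is, that $\fa$ is nilpotent
modulo $\fb$.

If it is not, there is a formal arc $\widehat R\to\C[[s]]$, centered at a
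closed point of $|S|^\tau$, which kills $\fb$ but not $\fa$. Pull $F$ back
along it. Make a linear change of coordinates over $\C$ which puts both the
special fiber $f$ and the generic fiber $F_K$ in general position. Take
$k=(2,\ldots,2)$. Modulo each $s^j$ the arc factors through $Z_j$, so $F^{[k]}$
is equispectral modulo $s^j$. By Proposition \ref{flat}(2) and Krull's
intersection theorem, $(F^{[k]})^{n+1}\in J_{F^{[k]}}$. Moreover
$J_{F^{[k]}}\subset(x)$. Lemma \ref{nonsplit} now gives
$\mu(F_K^{[k]})=\mu(f^{[k]})$. In (\ref{mu}) all the coefficients are positive
and all the terms are upper semicontinuous, so $\mu^*(F_K)=\tau$. Hence the
generic point of the arc maps into $|S|^\tau$, and the arc kills $\fa$. This
contradiction completes the proof of (1).

For (2), take $S=\spec\C[\epsilon]/(\epsilon^2)$. Being nilpotent, $I_{d,k}$ is
locally generated by elements $\epsilon a$, where $a$ is a function on an open
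subset of $\GG_d$. So it vanishes if and only if it vanishes on
$S\times\{(u,\phi)\}$ for every closed point $(u,\phi)$ of that subset.
Proposition \ref{flat}(3) turns this into the stated condition.

For (3), we can assume that $R$ is a local Artin ring. It is enough to show
that the restriction of $F$ to a general line defined over $\C$ vanishes to
order $m$. We take the line to be the $x_1$-axis of a system in general
position. Then $E(y)=F(y^2,0,\ldots,0)$ is equispectral. In a suitable
coordinate $w$ over $R$, we have
$$E=w^{2m}+\sum_{j\le 2m-2}c_jw^j$$
with nilpotent $c_j$. The spectrum of $w^{2m}$ lies in $(0,1)$, so no non-zero
polynomial of degree $\le2m-2$ satisfies the condition of Proposition
\ref{flat}(3). Hence, on any infinitesimal neighbourhood of the origin in the
space of the $c_j$, the subscheme of Proposition \ref{flat}(1) has zero tangent
space, and is the reduced origin. It follows that $E=w^{2m}$. The Weierstrass
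polynomial of $E$ is therefore $(y-c)^{2m}$ for some $c\in R$. It is even in
$y$, so $c=0$. This proves (3). \epf

\begin{corollary}{\bf (Reduced bases and ordinary singularities)}
A family over a reduced base is equisingular of type $\tau$ if and only if
all its closed fibers have $\mu^*=\tau$. If the projectivized tangent cone of
$f$ is smooth, then a pointed deformation of $f$ over an Artin ring is
equisingular if and only if it is equimultiple.
\end{corollary}

\pf The first statement follows from Theorem \ref{main}(1). By Remark
\ref{tougeron}, an equimultiple deformation of $f$ is induced from the family
of polynomials of some bounded degree whose initial form is non-singular of
degree $m$. This family has a reduced base, and $\mu^{(i)}=(m-1)^i$ on it. The
converse is Theorem \ref{main}(3). \epf

\head{4. Plane curves}

Let $n=2$, with coordinates $x,y$. Let $P\in\C[[x]][y]$ be a reduced
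Weierstrass polynomial whose degree $m\ge2$ equals its multiplicity. We put
$$l=(m!)^2,\qquad\xi=x^{1/l},\qquad D=\C[[x^{1/m!}]],$$
and we normalize the valuation $v$ of $\C((\xi))$ by $v(x)=1$. Then
$P=\prod_{i=1}^m(y-\varphi_i)$, with distinct $\varphi_i\in D$ and
$v(\varphi_i)\ge1$. For $i\ne j$, put
$$h_{ij}=\frac{P}{(y-\varphi_i)(y-\varphi_j)}.$$
For a root $\varphi$ and a real number $t\ge0$, define a valuation on
$\C((\xi))[y]$ by
$$v_{\varphi,t}\Big(\sum_jc_j(y-\varphi)^j\Big)=\min_j\,(v(c_j)+jt).$$
For $0<\beta<1$, let $\Lambda_\beta$ be the set of $a\in\C[[\xi]][y]$ such that
the function
$$W_\beta(a;\varphi,t)=v_{\varphi,t}(a)+t-\beta\,v_{\varphi,t}(P)$$
is non-negative for all roots $\varphi$ and all $t\ge0$.

\begin{lemma}\label{factor}
Each $h_{ij}$ is a $\C[[\xi]]$-linear combination of products $ab$ with
$a\in\Lambda_\alpha$ and $b\in\Lambda_{1-\alpha}$, where
$\alpha\in\{1/2,1/3,\ldots,1/m\}$ may vary from one product to another.
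\end{lemma}

\pf We use the tree of roots of Kuo and Lu [K-L]. A {\bf cluster} is a set of
the form $\{\varphi_i:v(\varphi_i-\varphi)\ge t\}$, where $\varphi$ is a root.
Two clusters are nested or disjoint. Let $C$ be a cluster with $|C|\ge2$. Its
maximal proper subclusters are its {\bf children}, and we denote their number
by $s_C\ge2$. Choose $\varphi_C\in C$, let $t_C$ be the least value of
$v(\varphi-\varphi')$ for $\varphi,\varphi'\in C$, and put
$v_C=v_{\varphi_C,t_C}$. Summing over these clusters, we have
$\sum_C(s_C-1)=m-1$.

Let $0<\beta<1$. Each cluster $B$ supports a multiset $Z_\beta(B)$ of
cardinality $\lfloor\beta|B|\rfloor$, which has at least
$\lfloor\beta|B'|\rfloor$ elements in each subcluster $B'$. To construct it,
take the union of the multisets of the children and add points of $B$ as
needed. This is possible because the floor function is superadditive.

Fix $C$, put $\alpha=1/|C|$, and let $0\le r\le s_C-2$. The maximal clusters
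$B$ which do not contain $C$ form a partition of the roots, and the children of
$C$ are among them. Let $Z_\alpha$ be the union of their multisets
$Z_\alpha(B)$. Let $Z'_{1-\alpha}$ be the union of their multisets
$Z_{1-\alpha}(B)$, together with $r$ copies of $\varphi_C$. A child $B$ of $C$
has $\lfloor\alpha|B|\rfloor=0$ and $\lfloor(1-\alpha)|B|\rfloor=|B|-1$. So
the numbers of elements of these two multisets in $C$ are
$$0=\alpha|C|-1\qquad\mbox{and}\qquad|C|-s_C+r\le(1-\alpha)|C|-1 .$$
Let $(Z,\beta)$ be either $(Z_\alpha,\alpha)$ or $(Z'_{1-\alpha},1-\alpha)$. It
follows that for every cluster $B$,
\begin{equation}\label{slope}
|Z\cap B|+1-\beta|B|\quad\mbox{is $\le0$ if $B\supset C$, and is $>0$
otherwise.}
\end{equation}

Consider the polynomial $p=x^e\prod_{\varphi\in Z}(y-\varphi)$, with $e$ chosen
so that $W_\beta(p;\varphi_C,t_C)=0$. Then $le\in\Z$. The function
$W_\beta(p;\varphi,t)$ is continuous and piecewise linear in $t$. Its slope is
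the number in (\ref{slope}), for the cluster
$B=\{\varphi_i:v(\varphi_i-\varphi)>t\}$. One reaches any $v_{\varphi,t}$ from
$v_C$ by first decreasing $t$ through clusters which contain $C$, and then
increasing $t$ through clusters which do not. Hence $W_\beta(p;\varphi,t)\ge0$
everywhere. The inequality is strict at $v_B$ if $B$ does not contain $C$. At
$t=0$ it reads $e\ge0$. Thus $p\in\Lambda_\beta$.

Let $q_{C,r}$ be the product of the two polynomials $p$ so obtained. By
(\ref{slope}) for the cluster of all roots, $\deg q_{C,r}\le m-2$. Put
$w_B(h)=v_B(h)+2t_B-v_B(P)$. We have shown that $w_B(q_{C,r})\ge0$, with
equality if $B=C$, and with strict inequality if $B\not\supset C$. Moreover,
$$q_{C,r}=q_{C,0}\cdot\big((y-\varphi_C)/x^{t_C}\big)^r .$$

Let $h=\sum\lambda_{C,r}q_{C,r}$, where $\lambda_{C,r}\in\C((\xi))$ and
$\min v(\lambda_{C,r})=0$. Choose $B$ minimal among the clusters for which some
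$\lambda_{B,r}$ is a unit. Every term with $C\ne B$ has $w_B>0$. By the last
formula, the sum of the terms with $C=B$ has $w_B=0$. So $w_B(h)=0$. After
scaling, we conclude that
$$\min_Bw_B\Big(\sum\lambda_{C,r}q_{C,r}\Big)=\min v(\lambda_{C,r})$$
for arbitrary coefficients. In particular, the $m-1$ polynomials $q_{C,r}$ form
a basis of the polynomials of degree $\le m-2$ over $\C((\xi))$. Finally,
$v_B(y-\varphi_i)\le t_B$ for every $i$, so $w_B(h_{ij})\ge0$ for every $B$.
Hence the coefficients of $h_{ij}$ in this basis lie in $\C[[\xi]]$. \epf

\begin{proposition}\label{lipschitz}
Let $\widetilde P=P(\xi^l,y)$. Let $g\in\C[[x,y]]$ be such that
$g(\xi^l,y)\,V^\alpha\Omega_{\widetilde P}\subset
V^{\alpha+1}\Omega_{\widetilde P}$ for all $\alpha$. Put
$\psi_i=-g(x,\varphi_i)/P_y(x,\varphi_i)$. Then for all $i\ne j$,
$$v(\psi_i)\ge0\qquad\mbox{and}\qquad
v(\psi_i-\psi_j)\ge v(\varphi_i-\varphi_j).$$
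\end{proposition}

\pf The branches of $\widetilde P$ are smooth and transversal to $\xi=0$. So
$\widetilde P$ has a log resolution whose exceptional divisors are valuations
$l\,v_{\varphi,t}$, with $lt$ a positive integer and with log discrepancy
$1+lt$. It follows that $\Lambda_\beta\subset\JJ(\widetilde P^\beta)$.

Let $a\in\Lambda_\alpha$, $b\in\Lambda_{1-\alpha}$ and $c\in\C[[\xi,y]]$. By (D)
and the hypothesis, $ga\in V^{>1+\alpha}\Omega_{\widetilde P}$ and
$bc\in V^{>1-\alpha}\Omega_{\widetilde P}$. So ${\rm Res}(gabc)=0$ by (C). As
$c$ is arbitrary, $gab\in J_{\widetilde P}$. Lemma \ref{factor} now gives
$gh_{ij}\in J_{\widetilde P}$.

Let $\delta=x\,\partial/\partial x$. Since $\xi\,\partial/\partial\xi=l\delta$,
the element $\xi gh_{ij}$ lies in the ideal $(\delta P,P_y)$ of $\C[[\xi,y]]$.
This ring is free over $D[[y]]$, with basis $1,\xi,\ldots,\xi^{m!-1}$. Taking
the coefficient of $\xi$, we obtain
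\begin{equation}\label{polar}
gh_{ij}\in\delta P\cdot\Gamma,\qquad\mbox{where }\Gamma=D[[y]]/(P_y).
\end{equation}

Next we replace $\delta P$ by $P$ in (\ref{polar}). It suffices to treat
$h_{12}$. For $i\ge2$, put
$e_i=\delta(\varphi_1-\varphi_i)/(\varphi_1-\varphi_i)\in D$, and put
$e_1=e_2$. The linear polynomial $\ell=\delta\varphi_1+e_2(y-\varphi_1)$
satisfies
$$\ell-\delta\varphi_i=(e_2-e_i)(y-\varphi_1)+e_i(y-\varphi_i)$$
for every $i$. As $\delta P+\ell P_y=P\sum_i(\ell-\delta\varphi_i)/(y-\varphi_i)$,
this gives
$$h_{12}\,(\delta P+\ell P_y)=
P\,\Big(\sum_{i\ge3}(e_2-e_i)\,h_{2i}+\sum_{i\ge1}e_i\,h_{12}\Big).$$
Multiplying by $g$ and using (\ref{polar}), we find that
$gh_{12}\,\delta P\in P\,\delta P\cdot\Gamma$. Now $\delta P=xP_x$ has no factor
in common with $P_y$, so it is a non-zero-divisor in $\Gamma$. Hence
$$gh_{12}=AP+BP_y\qquad\mbox{with }A,B\in D[[y]].$$

For any $B'\in D[[y]]$, the sum $\sum_iB'(\varphi_i)/P_y(\varphi_i)$ lies in
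$D$, as it is the coefficient of $y^{m-1}$ in the remainder of $B'$ modulo $P$.
For $B'=B$ this sum is $-(\psi_1-\psi_2)/(\varphi_1-\varphi_2)$. For
$B'=(y-\varphi_2)B$ it is $-\psi_1$. \epf

We will use Wahl's theory in the following form ([Wa 1]; [G-L-S], Chapter II,
Section 2). Consider a versal deformation with section of a reduced plane curve
singularity. The locus in its base where the Milnor number and the multiplicity
along the section are constant is smooth, when given its reduced structure. A
deformation induced over an Artin ring is equisingular along the section, in
Wahl's sense, if and only if the inducing morphism factors through this smooth
locus.

\begin{theorem}\label{wahl}
A deformation with section of a reduced plane curve singularity, over a local
Artin $\C$-algebra, is equisingular in the sense of Section 3 if and only if it
is equisingular along the section in the sense of Wahl.
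\end{theorem}

\pf Take $d$ large, and let $S$ be the affine space of polynomials of degree
$\le d$ without constant term. We can assume that the singularity is given by a
point $f\in S$, and that the family over $S$ is versal at $f$. Let
$\tau=\mu^*(f)=(m-1,\mu)$. By Theorem \ref{main}(1) and the statement just
recalled, it is enough to show that $S^\tau$ is smooth at $f$. We will show
that each tangent vector $g$ to $S^\tau$ at $f$ is the velocity of a curve in
$|S|^\tau$. Then the tangent cone fills the tangent space, so the dimension of
$S^\tau$ at $f$ equals its embedding dimension.

Make a general linear change of coordinates, and divide $f$ and $g$ by a unit.
We can thus assume that $f=P$ is a Weierstrass polynomial in general position.
By Theorem \ref{main}(3), $g\in\mm^m$. By Theorem \ref{main}(2) with $k=(l,1)$,
Proposition \ref{lipschitz} applies to $g$. Weierstrass division and Lagrange
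interpolation give
$$g=qP-\sum_i\psi_i\,\frac{P}{y-\varphi_i},\qquad q\in\C[[x,y]].$$
The $\psi_i$ are permuted by the Galois group in the same way as the
$\varphi_i$. So their mean lies in $\C[[x]]$; let $c$ be its constant term. As
$v(\psi_i-\psi_j)\ge1$, we have $v(\psi_i-c)\ge1$ for all $i$. Hence
$g\equiv-cP_y$ modulo $\mm^m$. Since $P_y\notin\mm^m$, it follows that $c=0$.

Now consider the family
$$F_s=(1+sq)\prod_i(y-\varphi_i-s\psi_i)\ \in\ \C[s][[x,y]].$$
It is congruent to $P+sg$ modulo $s^2$. Its roots have valuation $\ge1$. By
Proposition \ref{lipschitz}, the differences of its roots have the same
valuations as those of $P$, except for finitely many $s\ne0$. So, for $s$ in a
neighbourhood of $0$, the multiplicity of $F_s$ is $m$, and its Milnor number is
$$\sum_{i\ne j}v(\varphi_i-\varphi_j)-m+1=\mu .$$
Returning to the original presentation and truncating in degree $d$, we obtain
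the required curve in $|S|^\tau$. \epf

The proof used only one system of coordinates and one cover. It therefore gives
the following description of the equisingularity ideal with fixed section.

\begin{corollary}{\bf (The equisingularity ideal)}
For $P$ as above and $g\in\mm$, the deformation $P+\epsilon g$ is equisingular
along the trivial section in the sense of Wahl if and only if $g\in\mm^m$ and
$$g(\xi^l,y)\cdot V^\alpha\Omega_{P(\xi^l,y)}\ \subset\
V^{\alpha+1}\Omega_{P(\xi^l,y)}\quad\mbox{for all }\alpha .$$
\end{corollary}

\rem\label{example} Equispectrality of $F$ alone does not give Wahl's notion.
Take
$$f=(y^2-x^3)^2-x^{12},$$
which has type $W^{\#}_{1,12}$ in Arnold's list of bimodal singularities [AGV].
The $\mu$-constant stratum in its semiuniversal unfolding is smooth of
dimension $2$ ([Ga], [Wa 1]). The minimal log resolution of $f$ contains two
divisors with
$$(v(x),\,v(y),\,A(v),\,v(f))=(2,3,5,12)\quad\mbox{and}\quad(2,3,11,24).$$
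By (D), $V^{>5/12}\Omega_f\subset\mm\,\Omega_f$ and
$V^{>7/12}\Omega_f\subset\mm^2\Omega_f$. Let $a\in V^\alpha\Omega_f$ and
$b\in V^{>1-\alpha}\Omega_f$. If one of them is a unit, the other lies in
$V^{>7/12}\Omega_f$. So $ab\in\mm^2\Omega_f$ in every case. By (C), each $g$
with $\mm^2g\subset J_f$ therefore satisfies
$gV^\alpha\Omega_f\subset V^{\alpha+1}\Omega_f$ for all $\alpha$. These $g$ form
a space of dimension $3$ modulo $J_f$. Thus the equispectral subscheme of
Proposition \ref{flat} has a larger tangent space than the $\mu$-constant
stratum, and the bound of Varchenko and Chmutov is not attained for this curve.

\bigskip

\bigskip

\centerline{\large\bf References}

\bigskip

\parindent 0pt
\parskip 4pt

[AGV] Arnold, V.I., Gusein-Zade, S.M. and Varchenko, A.N. : {\it `Singularities
of Differentiable Maps.'} Vols. I and II, Birkh\"auser (1985, 1988).

[B-S] Brian\c con, J. and Speder, J.-P. : Les conditions de Whitney impliquent
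$\mu^*$ constant. Ann. Inst. Fourier 26 (1976).

[Br] Brieskorn, E. : Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen. Manuscripta Math. 2 (1970).

[Bu] Budur, N. : On Hodge spectrum and multiplier ideals. Math. Ann. 327 (2003).

[C-G-L] Campillo, A., Greuel, G.-M. and Lossen, C. : Equisingular deformations
of plane curves in arbitrary characteristic. Compositio Math. 143 (2007).

[Ga] Gabrielov, A.M. : Bifurcations, Dynkin diagrams and modality of isolated
singularities. Funct. Anal. Appl. 8 (1974).

[G-L-S] Greuel, G.-M., Lossen, C. and Shustin, E. : {\it `Introduction to
Singularities and Deformations.'} Springer (2007).

[He] Hertling, C. : {\it `Frobenius Manifolds and Moduli Spaces for
Singularities.'} Cambridge Tracts in Math. 151, Cambridge Univ. Press (2002).

[K-L] Kuo, T.-C. and Lu, Y.-C. : On analytic function germs of two complex
variables. Topology 16 (1977).

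[La] Lazzeri, F. : A theorem on the monodromy of isolated singularities.
Ast\'erisque 7--8 (1973).

[L\^e] L\^e D\~ung Tr\'ang : Une application d'un th\'eor\`eme d'A'Campo \`a
l'\'equisingularit\'e. Indag. Math. 35 (1973).

[L-L-S] Li, C., Li, S. and Saito, K. : Primitive forms via polyvector fields.
arXiv:1311.1659.

[Li] Lipman, J. : Equisingularity and simultaneous resolution of singularities.
arXiv:math/9802010.

[No] Nobile, A. : Algorithmic equiresolution of possibly non-reduced families of
singularities. arXiv:1005.0786.

[Sa] Saito, M. : On the structure of Brieskorn lattice. Ann. Inst. Fourier 39
(1989).

[Te] Teissier, B. : Cycles \'evanescents, sections planes et conditions de
Whitney. Ast\'erisque 7--8 (1973).

[To] Tougeron, J.-C. : {\it `Id\'eaux de fonctions diff\'erentiables.'}
Springer (1972).

[Va 1] Varchenko, A.N. : Asymptotic Hodge structure in the vanishing
cohomology. Math. USSR Izv. 18 (1982).

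[Va 2] Varchenko, A.N. : The complex exponent of a singularity does not change
along strata $\mu={\rm const}$. Funct. Anal. Appl. 16 (1982).

[V-C] Varchenko, A.N. and Chmutov, S.V. : On the tangent cone to the stratum
$\mu={\rm const}$. Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1985).

[Wa 1] Wahl, J. : Equisingular deformations of plane algebroid curves. Trans.
Amer. Math. Soc. 193 (1974).

[Wa 2] Wahl, J. : Equisingular deformations of normal surface singularities, I.
Ann. of Math. 104 (1976).

\end{document}
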